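# Sharp spectral multiplier theorems for ultraspherical Grushin operators in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casarino, Ciatti and Martini proved a Mihlin–Hörmander theorem for the Grushin operator on $\mathbb S^d$ that degenerates on $\mathbb S^k$, under the condition $s>\max\{d,2k\}/2$. We lower this to the optimal condition $s>d/2$ for all $k<d$. We also determine the optimal $p$-dependent smoothness in a nontrivial range of $p$ for every $d$ and $k$. When $k=d-1$ and $p>1$, it is strictly larger than the Euclidean exponent. The results also hold for the flat Grushin operator, where they extend the known range of $p$.

## 1. Introduction

Let $1\le k<d$ and $n=d-k$. Write points of $\mathbb S^d$ as $z=(y,x)\in\mathbb R^{k+1}\times\mathbb R^n$. The ultraspherical Grushin operator is
$$L=\Delta_d-\Delta_k=-\sum_{Z\in\mathcal Z}Z^2 .$$
Here $\Delta_d\ge0$ is the Laplace–Beltrami operator, and $\Delta_k\ge 0$ is the Casimir operator of the rotations in $y$. The family $\mathcal Z$ consists of the fields $y_i\partial_{x_r}-x_r\partial_{y_i}$ and $x_r\partial_{x_l}-x_l\partial_{x_r}$ ($r<l$). The flat model of $L$ is
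$$\mathcal G=-\sum_r\partial_{x_r}^2-|x|^2\sum_i\partial_{y_i}^2\qquad\text{on }\mathbb R^n_x\times\mathbb R^k_y .$$
Throughout, $1\le p\le2$, $q=p'$ and $\theta=1/p-1/2$. We write $L^2_s$ for the Sobolev space on $\mathbb R$.

### Previous results

Casarino, Ciatti and Martini [CCM2] proved a weak type $(1,1)$ multiplier theorem for $L$ with $L^2_s$ smoothness $s>\max\{d,2k\}/2$. They also proved Bochner–Riesz summability of order $\delta>(\max\{d,2k\}-1)\theta$. The case $d=2$ is in [CCM1]. Their multiplier theorem is sharp for $2k\le d$, and they asked whether $\max\{d,2k\}$ can always be replaced by $d$. I know of no later improvement for $L$, and of no sharp result for any $p\in(1,2)$.

For $\mathcal G$, Martini and Sikora [MS] obtained the threshold $\max\{d,2k\}/2$, and Martini and Müller [MM] obtained $d/2$. Improving on Chen and Ouhabaz [CO], Niedorf [N] proved that $s>d\theta$ suffices on $L^p$ when
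$$p\le\min\Big\{\frac{2n}{n+2},\frac{2(k+1)}{k+3}\Big\}.\tag{1.1}$$
The condition $s\ge d\theta$ is necessary for general sub-Laplacians [MMN].

### New results

Define
$$s_p=\max\Big\{d\theta,\ \Big(k+\frac n3\Big)\theta+\frac13\Big\},\qquad
p_*=\begin{cases}\dfrac{2(n+1)}{n+3},&n\ge2,\\[2mm] \dfrac{2(d+1)}{d+3},&n=1.\end{cases}$$
For $1\le p\le p_*$ we have $s_p=d\theta$ if $n\ge2$, and $s_p=d\theta+(1-2\theta)/3$ if $n=1$. In this range $s_p>1/2$, and in all cases $s_1=d/2$. Fix a nonzero $\eta\in C_c^\infty(0,\infty)$.

**Theorem A.** *Let $\mathcal L$ be $L$ or $\mathcal G$. Let $1\le p\le p_*$ and $s>s_p$.*

1. *If $F$ is continuous and supported in $[-1,1]$, then $\sup_{t>0}\|F(t\sqrt{\mathcal L})\|_{p\to p}\lesssim\|F\|_{L^2_s}$.*
2. *If $F$ is bounded, and continuous on $(0,\infty)$, then*
$$\|F(\sqrt{\mathcal L})\|_{L^p\to L^{p,\infty}}\lesssim|F(0)|+\sup_{t>0}\|\eta F(t\,\cdot)\|_{L^2_s}.$$
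*If $p>1$, the same bound holds for the $L^p\to L^p$ norm.*
3. *If $\delta>s_p-\frac12$, then $\sup_{t>0}\|(1-t\mathcal L)_+^\delta\|_{p\to p}<\infty$.*

**Theorem B.** *Let $\mathcal L$ be $L$ or $\mathcal G$, and let $1\le p\le2$ and $\delta>0$. If $\sup_{t>0}\|(1-t\mathcal L)_+^\delta\|_{p\to p}<\infty$, then $\delta\ge s_p-\frac12$. None of the thresholds in Theorem A can be lowered.*

The following points are new.

* The case $p=1$ answers the question of [CCM2]. Their main theorem, and by interpolation their Bochner–Riesz corollary, hold with $d$ in place of $\max\{d,2k\}$.
* For every $(d,k)$ we obtain the sharp threshold for $L$ when $1<p\le p_*$.
* For $\mathcal G$, the range $p\le p_*$ is strictly larger than (1.1) for all $n$ and $k$. For $n\le2$, the range (1.1) contains no $p>1$.
* Since $s_p>d\theta$ for $p>2n/(n+1)$, the analogue of the Euclidean Bochner–Riesz conjecture fails for every $L$ and $\mathcal G$. At $p=2d/(d+1)$ one needs $\delta\ge k/(3d)$.

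For example, on the two-dimensional Grushin sphere the critical Bochner–Riesz index is $\frac4{3p}-\frac56$ for $1\le p\le\frac65$. We do not treat the endpoint $s=s_p$, and we do not claim that Theorem B is optimal for $p>p_*$.

### Method

We use the $L^2$ method of Fefferman and Stein [F]. As in [MM, N], we decompose along the spectrum of the second-layer Laplacian and show that each piece lives on a set much smaller than a sub-Riemannian ball. Those papers rely on the Fourier transform in $y$ and on Hermite functions. We replace these tools by an energy estimate for the wave equation (Section 3). The spectral cluster bounds (Section 4) come from rescaling a local elliptic estimate, in the manner of Koch and Tataru [KT]. No estimates for ultraspherical polynomials are needed.

## 2. Preliminaries

Put $\Lambda=\sqrt{\Delta_k}$ and $|\nabla_Hu|^2=\sum_{\mathcal Z}|Zu|^2$. In the coordinates $y=\sqrt{1-|x|^2}\,\omega$, with $\omega\in\mathbb S^k$, the measure is $(1-|x|^2)^{(k-1)/2}dx\,d\omega$. Moreover,
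$$L=A+V(x)\Lambda^2,\qquad A=-\sum_{r,l}(\delta_{rl}-x_rx_l)\partial_{x_r}\partial_{x_l}+d\,x\cdot\nabla_x,\qquad V=\frac{|x|^2}{1-|x|^2},$$
$$|\nabla_Hu|^2=|\nabla_xu|^2-|x\cdot\nabla_xu|^2+V|\nabla_\omega u|^2.\tag{2.1}$$

For $m,j\ge0$, let $E_{m,j}$ be the space of spherical harmonics of degree $m+j$ on $\mathbb S^d$ on which $\Lambda^2=m(m+k-1)$. These spaces decompose $L^2(\mathbb S^d)$ orthogonally. Each is the tensor product of a space of functions of $x$ with the harmonics of degree $m$ on $\mathbb S^k$ [CCM2, §4]. On $E_{m,j}$ the operator $L$ equals
$$\kappa_{m,j}=m(2j+n)+j(j+d-1)\ \ge\ m+j.\tag{2.2}$$

Let $\varrho$ be the control distance of $\mathcal Z$. A function $\varphi$ of $y$ alone satisfies
$$|\nabla_H\varphi|=|x|\,|\nabla_y\varphi|,\tag{2.3}$$
and $|\nabla_H(e\cdot x)|\le1$ for unit vectors $e$. Hence, with $\varrho=\varrho(z,z')$,
$$|x-x'|\le\varrho,\qquad |y-y'|\le\varrho\,(|x|+\varrho).\tag{2.4}$$

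We use the following known facts ([CCM2, §§3, 6] and [Me]).

* Balls have measure $|B(z,r)|\simeq\min\{1,r^d(r+|x|)^k\}$. In particular the measure is doubling.
* The heat kernel satisfies Gaussian upper bounds.
* Waves have finite speed. If $G$ is even and $\operatorname{supp}\hat G\subset[-R,R]$, then the kernel of $G(r\sqrt L)$ is supported in $\{\varrho\le Rr\}$.

For even Schwartz functions $\phi$ and every $K$, these imply
$$|\mathcal K_{\phi(r\sqrt L)}(z,z')|\le C_{K,\phi}\,|B(z',r)|^{-1}(1+\varrho(z,z')/r)^{-K},\tag{2.5}$$
where $\mathcal K$ denotes the kernel and $C_{K,\phi}$ is a Schwartz seminorm. Indeed, the heat kernel bound controls the left side by $\|(1+\lambda^2)^{d+k}\phi\|_\infty|B(z,r)|^{-1/2}|B(z',r)|^{-1/2}$. By finite speed, one may first remove a smooth piece of $\hat\phi$ supported in $|\tau|<\varrho(z,z')/r$.

Consequently, with constants of the same kind,
$$\|\phi(r\sqrt L)\|_{p\to p}\lesssim1,\qquad\|\phi(\sqrt L/N)\|_{p\to2}\lesssim N^{(d+k)\theta}\quad(N\ge1/4).\tag{2.6}$$
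Doubling, Gaussian bounds and finite speed also hold for $\mathcal G$ [RS], and hence so does (2.5).

Fix an even $\beta_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\beta=\beta_0-\beta_0(2\,\cdot)$. Fix an even smooth $\chi$ supported in $\{1/4\le|\lambda|\le4\}$ and equal to $1$ on $\{1/3\le|\lambda|\le3\}$. In hypotheses such as $Na\gtrsim1$ the implicit constant is fixed, and the conclusions may depend on it.

## 3. Slow propagation in $y$

Waves with $\sqrt L\simeq N$ and $\Lambda\gtrsim N/a$ essentially stay in $\{|x|\lesssim a\}$. By (2.3), they therefore move in $y$ with speed $O(a)$.

**Lemma 1.** *Let $Na\gtrsim1$. Suppose $g$ has joint spectrum in $\{N/4\le\sqrt L\le4N,\ \Lambda\ge N/(2a)\}$. For $b\ge a$, $r,t>0$ and $y_0\in\mathbb R^{k+1}$, put*
$$\Omega=\{|x|\le b,\ |y-y_0|\le r+2bt\}.$$
*Then, for $|\tau|\le t$ and every integer $K\ge1$,*
$$\|\cos(\tau\sqrt L)g\|_{L^2(\Omega^c)}\le\|g\|_{L^2(|y-y_0|>r)}+C_K(a/b)^K\|g\|_2 .$$

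*Proof.* If $v$ has $\Lambda$-spectrum in $[N/(2a),\infty)$, then (2.1) gives
$$\||x|v\|_2\le(2a/N)\|\sqrt Lv\|_2.$$
Multiplication by $x_i$ commutes with $\Lambda$ and changes the degree of a spherical harmonic by $\pm1$. It therefore maps $E_{m,j}$ into $E_{m,j-1}\oplus E_{m,j+1}$. By (2.2), $\kappa_{m,j+1}\le(d+3)\kappa_{m,j}$ for $m\ge1$.

Thus, if $v$ satisfies the same spectral hypothesis as $g$, then $x^\alpha v$ has $\sqrt L$-spectrum in $[0,C_\alpha N]$. Induction on $|\alpha|$ gives a variant of the Riesz-type bounds of [CCM2]:
$$\|x^\alpha v\|_2\lesssim a^{|\alpha|}\|v\|_2,\qquad\|\nabla_H(x^\alpha v)\|_2\lesssim Na^{|\alpha|}\|v\|_2.\tag{3.1}$$

Let $u(\tau)=L^{-1/2}\sin(\tau\sqrt L)g$. This is a finite sum of eigenfunctions, with $u_\tau=\cos(\tau\sqrt L)g$ and $\|u\|_2\le4\|g\|_2/N$. Put $e=|u_\tau|^2+|\nabla_Hu|^2$.

We have $x^\alpha Zu=Z(x^\alpha u)-(Zx^\alpha)u$ and $|Zx^\alpha|\lesssim|x|^{|\alpha|-1}$. Since $Na\gtrsim1$, (3.1) yields
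$$\int|x|^{2K}e\lesssim a^{2K}\|g\|_2^2\qquad\text{for all }\tau.\tag{3.2}$$
This handles the region $|x|>b$.

Take a smooth nondecreasing $\gamma$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0\le\tau\le t$ set
$$w=\gamma\Big(\frac{|y-y_0|-r-b\tau}{bt}\Big).$$
The fields $Z$ are divergence free, and $\partial_\tau e=2\operatorname{Re}\sum_ZZ(\bar u_\tau Zu)$. By (2.3) and (3.2),
$$\frac{d}{d\tau}\int we\le\int(w_\tau+|\nabla_Hw|)\,e\le\frac{\|\gamma'\|_\infty}{t}\int\frac{(|x|-b)_+}{b}\,e\lesssim\frac1t\Big(\frac ab\Big)^{2K}\|g\|_2^2.$$
At $\tau=0$ we have $we\le\mathbf 1_{\{|y-y_0|>r\}}|g|^2$. For $0\le\tau\le t$ we have $w=1$ where $|y-y_0|\ge r+2bt$. Integrating in $\tau$, and using that the cosine is even, finishes the proof. ∎

## 4. Spectral cluster estimates

### A local estimate

Let $\mathbb B_r\subset\mathbb R^D$ be the ball of radius $r$ about $0$. On $\mathbb B_2$, let $P=-\sum a_{ij}\partial_i\partial_j+\sum b_j\partial_j$ be uniformly elliptic with real smooth coefficients, and let $W\simeq1$ be smooth. Put $\theta_0=1/(D+1)$ and $q_0=2(D+1)/(D-1)$.

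We use the following local form of Sogge's estimate [So]. It is the lemma stated in [KT, §3] in the proof of the $L^{2(n+1)/(n-1)}$ bound. For $\nu\gtrsim1$ and $v\in C_c^\infty(\mathbb B_2)$,
$$\|v\|_{q_0}\lesssim\nu^{D\theta_0-1/2}\Big(\|v\|_2+\nu^{-1}\Big\|\Big(\sum a_{ij}\partial_i\partial_j+\nu^2W\Big)v\Big\|_2\Big).\tag{4.1}$$
The constant is uniform under uniform ellipticity, a lower bound for $W$, and $C^2$ bounds on $a_{ij}$ and $W$. For $D=1$, where $q_0=\infty$, (4.1) follows from Gronwall's inequality applied to $|v'|^2+\nu^2(W/a_{11})|v|^2$.

**Lemma 2.** *For $\theta_0\le\theta\le1/2$, $\nu\gtrsim1$ and smooth $v$,*
$$\|v\|_{L^q(\mathbb B_1)}\lesssim\nu^{D\theta-1/2}\sum_{l=0}^{D+1}\nu^{-l}\|(P-\nu^2W)^lv\|_{L^2(\mathbb B_2)}.$$
*The constant is uniform over uniformly elliptic families with $W\simeq1$ and with all coefficients bounded in $C^\infty$.*

*Proof.* Call the sum $X$, and put $v_l=\nu^{-l}(P-\nu^2W)^lv$. Then
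$$Pv_l=\nu^2Wv_l+\nu v_{l+1}.$$
Caccioppoli's inequality gives $\|\nabla v_l\|_{L^2(\mathbb B_{7/4})}\lesssim\nu X$ for $l\le D$. Applying (4.1) to $v_l$ times a cutoff, we get
$$\|v_l\|_{L^{q_0}(\mathbb B_{3/2})}\lesssim X':=\nu^{D\theta_0-1/2}X\qquad(l\le D).$$
This settles $D=1$.

For $D\ge2$, interior elliptic estimates and induction on $r$ give $\|v_l\|_{W^{2r,q_0}}\lesssim\nu^{2r}X'$ for $l+r\le D$, on shrinking balls that contain $\mathbb B_1$. The Gagliardo–Nirenberg inequality then gives $\|v\|_{L^q(\mathbb B_1)}\lesssim\nu^{D(\theta-\theta_0)}X'$. ∎

### Clusters of width $1/a$

In the rest of this section, $N\ge1/4$, $\lambda\in[N/4,4N]$ and $1/N\lesssim a\le1$. We write
$$J=Na,\qquad M=N/a,\qquad\mathcal N=M^{k\theta}N^{n\theta}J^{-1/2},\qquad U(x)=\|u(x,\cdot)\|_{L^2(\mathbb S^k)}.$$

**Lemma 3.** *Let $1/(d+1)\le\theta\le1/2$. Suppose $\|u\|_2=1$ and $u$ has $\sqrt L$-spectrum in $[\lambda,\lambda+1/a]$.*

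*(a) For $\rho\ge a/32$, we have $\|u\|_{L^q(|x|\ge\rho)}\lesssim(a/\rho)^{k\theta}\mathcal N$.*

*Suppose in addition that $u$ has $\Lambda$-spectrum in $[0,2M]$.*

*(b) If $\theta\ge1/(n+1)$, then $\|U\|_{L^q(|x|\le a/32)}\lesssim N^{n\theta}J^{-1/2}$ and $\|u\|_q\lesssim\mathcal N$.*

*(c) If $n=1$, then (a) holds for all $\rho\gtrsim1/N$.*

*Proof.* We first show that, for $1/N\lesssim\rho\le1$, $\lambda'\simeq N$ and smooth $v$,
$$\|v\|_{L^q(\rho\le|x|\le2\rho)}\lesssim\frac{(N^d\rho^{-k})^\theta}{(N\rho)^{1/2}}\sum_{l=0}^{d+1}\Big(\frac\rho N\Big)^l\|(L-\lambda'^2)^lv\|_{L^2(|x|\le4\rho)}.\tag{4.2}$$
For $\rho<1/8$, use the charts
$$x=x_0+\rho X/8,\qquad\omega=\exp_{\omega_0}(\rho^2Y),\qquad(X,Y)\in\mathbb B_2\subset\mathbb R^d,$$
with $\rho\le|x_0|\le2\rho$. In these charts $\rho^2L$ is uniformly elliptic with uniformly smooth coefficients, and the measure has density $\simeq\rho^{d+k}$.

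Choose the centres so that the images of $\mathbb B_1$ cover $\{\rho\le|x|\le2\rho\}$ and the images of $\mathbb B_2$ have bounded overlap. Apply Lemma 2 with $P=\rho^2L$, $W=1$ and $\nu=\rho\lambda'$. Summing over the charts, using $\ell^2\subset\ell^q$, gives (4.2). For $\rho\ge1/8$, finitely many fixed charts suffice, because $L$ is elliptic where $x\ne0$.

(a) Split $[\lambda,\lambda+1/a]$ into $O(\rho/a)$ intervals of length at most $1/\rho$. Apply (4.2) to each corresponding component $v$ of $u$, with $\lambda'$ in its interval. The sum in (4.2) is then $O(\|v\|_2)$. By Cauchy–Schwarz,
$$\|u\|_{L^q(\rho\le|x|\le2\rho)}\lesssim(N^d\rho^{-k})^\theta(N\rho)^{-1/2}(\rho/a)^{1/2}=(a/\rho)^{k\theta}\mathcal N.\tag{4.3}$$
Now sum over dyadic multiples of $\rho$.

(b) Expand $u=\sum_\iota u_\iota(x)Y_\iota(\omega)$ in an orthonormal basis with $\Lambda Y_\iota=\mu_\iota Y_\iota$ and $\mu_\iota\le2M$. Each term has $\sqrt L$-spectrum in $[\lambda,\lambda+1/a]$.

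Put $x=aX/32$ and $\nu=a\lambda/32$. On $\mathbb B_2\subset\mathbb R^n$,
$$(a/32)^2(A+\mu_\iota^2V-\lambda^2)=P-\nu^2W,\qquad W=1-\mu_\iota^2\lambda^{-2}V(aX/32).$$
Since $\mu_\iota/\lambda\le8/a$, we have $1/2\le W\le1$, and the hypotheses of Lemma 2 hold uniformly. Also $\|(L-\lambda^2)^l(u_\iota Y_\iota)\|_2\lesssim(N/a)^l\|u_\iota Y_\iota\|_2$. Hence
$$\|u_\iota\|_{L^q(|x|\le a/32)}\lesssim a^{-n\theta}J^{n\theta-1/2}\|u_\iota Y_\iota\|_2 .$$
Minkowski's inequality gives the bound for $U=(\sum|u_\iota|^2)^{1/2}$. Bernstein's inequality on $\mathbb S^k$ gives $\|u(x,\cdot)\|_q\lesssim M^{k\theta}U(x)$. Together with (a), this proves $\|u\|_q\lesssim\mathcal N$.

(c) For $n=1$, part (b) with $q=\infty$ gives
$$U(x)\lesssim a^{-1/2}\qquad(|x|\le a/32).\tag{4.4}$$
Thus $\|u\|_{L^2(|x|\le4\rho)}\lesssim(\rho/a)^{1/2}$ for all $\rho$. For $1/N\lesssim\rho\le a$, apply (4.2) to $u$ with $\lambda'=\lambda$. The terms with $l\ge1$ are $O((\rho/a)^l)$, so (4.3) holds again. ∎

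### The bound needed for multipliers

**Proposition 4.** *Let $1\le p\le p_*$ and $t\ge a$. Put $R=Nt$ and $\mathcal V=a^n\min\{1,at\}^k$. Let $I=[0,2M]$ if $a=\min\{t,1\}$, and let $I=[M/2,2M]$ otherwise. Then $\Pi=\mathbf 1_{[\lambda,\lambda+1/t]}(\sqrt L)\,\mathbf 1_I(\Lambda)$ satisfies*
$$R^{1/2}\,\mathcal V^\theta\,\|\Pi\|_{p\to2}\lesssim R^{s_p}.$$

*Proof.* If $t>1/a$, replace $t$ by $1/a$. This enlarges $\Pi$, preserves $I$ and $\mathcal V$, and decreases $R^{s_p-1/2}$. So we may assume $at\le1$.

Put $T=t/a\in[1,a^{-2}]$. Then $R=JT$ and
$$R^{1/2}\mathcal V^\theta\mathcal N=R^{d\theta}\,T^{1/2-n\theta}.\tag{4.5}$$
If $\theta\ge1/(n+1)$, then $n\theta\ge1/2$. The claim follows from (4.5), Lemma 3(b) and duality. This covers $n\ge2$, and also $p=1$ for every $n$.

Let $n=1$. Then $s_p$ is affine in $\theta$, so by interpolation it remains to treat $\theta=1/(k+2)$. For this value,
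$$1/q=1/2-\theta=k\theta/2,\qquad s_p=d\theta+k\theta/3.$$
By (4.5), it suffices to prove, for $u=\Pi u$ with $\|u\|_2=1$, that
$$\|u\|_q\lesssim\mathcal E\mathcal N,\qquad\mathcal E:=J^{k\theta/3}T^{-k\theta/6}.\tag{4.6}$$

*Counting degrees.* Let $\mathcal S$ be the set of degrees $m$ occurring in $u$. We claim that $\#\mathcal S\lesssim M/T$. If $a=\min\{t,1\}$, then $T=1$ and this is clear.

Otherwise $m\simeq M$ and $\kappa_{m,j}\simeq N^2$. Since $J\le M$, (2.2) forces $j+1\simeq J$. For fixed $j$, the numbers $\kappa_{m,j}$ form a progression of step $2j+1$, and they must lie in an interval of length $O(N/t)$. Hence
$$\#\mathcal S\lesssim J\Big(1+\frac N{tJ}\Big)\lesssim\frac Nt=\frac MT.$$

By [So], harmonics $Y$ of degree $m\le2M$ on $\mathbb S^k$ satisfy
$$\|Y\|_{2(k+1)/(k-1)}\lesssim M^{k/(k+1)-1/2}\|Y\|_2.$$
For $k=1$ this is trivial. By Cauchy–Schwarz, the projection onto the degrees in $\mathcal S$ has $L^2\to L^{2(k+1)/(k-1)}$ norm $O(M^{k/(k+1)}T^{-1/2})$. Interpolating with its $L^2$ bound gives
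$$\|u(x,\cdot)\|_{L^q(\mathbb S^k)}\lesssim M^{k\theta}T^{-(k+1)\theta/2}\,U(x).\tag{4.7}$$

*Splitting in $x$.* Let $\rho=c\,aJ^{-1/3}T^{1/6}$. Since $T\le a^{-2}$, we may fix $c\le1/32$ so that $\rho\le1/2$. Also $N\rho\gtrsim1$, so Lemma 3(c) gives $\|u\|_{L^q(|x|\ge\rho)}\lesssim\mathcal E\mathcal N$. On the remaining region, (4.7) gives
$$\mathcal N^{-1}\|u\|_{L^q(|x|\le\rho)}\lesssim T^{-(k+1)\theta/2}J^{k\theta/2}\,a^\theta\|U\|_{L^q(|x|\le\rho)}.\tag{4.8}$$

If $T\le J^2$, then $\rho\le a/32$. By (4.4), $a^\theta\|U\|_{L^q(|x|\le\rho)}\lesssim(\rho/a)^{k\theta/2}$. The right side of (4.8) is therefore at most a constant times
$$J^{k\theta/3}T^{-(5k+6)\theta/12}\le\mathcal E.$$

If $T>J^2$, use the one-dimensional Sobolev inequality and (2.1). For $|x|\le1/2$ they give $U(x)^2\lesssim1+\|\nabla_Hu\|_2\lesssim N$. Interpolating with the $L^2$ bound gives $a^\theta\|U\|_{L^q(|x|\le\rho)}\lesssim J^\theta$. The right side of (4.8) is then at most a constant times
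$$\mathcal E\,\big(J^{k+6}\,T^{-2k-3}\big)^{\theta/6}\le\mathcal E.$$
This proves (4.6). ∎

## 5. The main dyadic estimate

**Proposition 5.** *Let $1\le p\le p_*$, $R\ge1$ and $N>0$. Let $G\in L^2(\mathbb R)$ be even with $\operatorname{supp}\hat G\subset[-R,R]$. For every ball $B$ of radius $t=R/N$ and every $\varepsilon>0$,*
$$\|\mathbf 1_{2B}\,(\chi G)(\sqrt L/N)\,\mathbf 1_B\|_{p\to p}\lesssim_\varepsilon R^{s_p+\varepsilon}\|G\|_2.$$

*Proof.* By (2.2) we may assume $N\ge1/4$. Let $\varepsilon<1$ and $\|G\|_2=1$, and let $f$ be supported in $B$.

Partition $[N/4,4N]$ into intervals $I_i$ of length $1/t$, the last possibly shorter. Then
$$\sum_i\sup_{I_i}|G(\cdot/N)|^2\lesssim R\|G\|_2^2+\|G\|_2\|G'\|_2\lesssim R.$$
Hence, for every $v$,
$$\|(\chi G)(\sqrt L/N)v\|_2\lesssim R^{1/2}\sup_i\|\mathbf 1_{I_i}(\sqrt L)v\|_2.\tag{5.1}$$
Let $x_B$ be the $x$-coordinate of the centre of $B$.

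**Case 1: $|x_B|\ge2t$.** On $B$ we have $|x|\ge\rho:=|x_B|/2\ge t$, and $|2B|\lesssim t^d\rho^k$. The dual of Lemma 3(a) with $a=t$, together with (5.1), gives
$$\|(\chi G)(\sqrt L/N)f\|_2\lesssim(N^d\rho^{-k})^\theta\|f\|_p.$$
Hölder's inequality on $2B$ then gives the bound $R^{d\theta}$.

**Case 2: $|x_B|<2t$.** Put $t_0=\min\{t,1\}$ and $M_0=N/t_0$. Then $|2B|\lesssim t_0^{d+k}$. Decompose
$$1=\beta_0(\Lambda/M_0)+\sum_{M=2M_0,\,4M_0,\,\dots}\beta(\Lambda/M).$$

For the first term, use Hölder's inequality on $2B$, then (5.1), then Proposition 4 with $a=t_0$. Here $\mathcal V=t_0^{d+k}$, so the resulting bound is $R^{s_p}$.

By (2.2), only terms with $M\lesssim N^2$ survive multiplication by $\chi(\sqrt L/N)$. There are $O(\log 2R)$ of them. Fix one, and set
$$a=N/M,\qquad b=R^\varepsilon a,\qquad\mathcal T=(\chi G)(\sqrt L/N)\,\beta(\Lambda/M).$$
Then $1/N\lesssim a<t_0$.

Tile $\mathbb R^{k+1}$ by cubes $Q$ of side $bt$ and centre $y_Q$, and let $f_Q=f\mathbf 1_{\{y\in Q\}}$. By (2.4), the $y$-projection of $B$ has diameter $O(t^2)$. Since $t/b\lesssim R$, only $O(R^{k+1})$ of the $f_Q$ are nonzero.

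*Localisation of the data.* Let $g_Q=\beta(\Lambda/M)\chi(\sqrt L/N)f_Q$. By (2.6), $\|g_Q\|_2\lesssim N^{(d+k)\theta}\|f_Q\|_p$.

Write $\chi=\chi_1+\chi_2$ and $\beta=\beta_1+\beta_2$, with all four functions even. We arrange that $\hat\chi_1$ and $\hat\beta_1$ are supported in $[-R^\varepsilon,R^\varepsilon]$, and that every Schwartz seminorm of $\chi_2$ and $\beta_2$ is $O(R^{-K})$ for every $K$.

By finite speed and (2.4), $\chi_1(\sqrt L/N)$ enlarges the $y$-support of $f_Q$ by at most $4tR^\varepsilon/N\lesssim bt$. By finite speed on $\mathbb S^k$, $\beta_1(\Lambda/M)$ enlarges $y$-supports by at most $R^\varepsilon/M\le bt$. The terms containing $\chi_2$ or $\beta_2$ are estimated by (2.6) and the spectral theorem. So, for a constant $C_0$,
$$\|g_Q\|_{L^2(|y-y_Q|>C_0bt)}\lesssim R^{-K}N^{(d+k)\theta}\|f_Q\|_p.$$

*Localisation of $\mathcal Tf_Q$.* Let $\Omega_Q=\{|x|\le b,\ |y-y_Q|\le(C_0+2)bt\}$. We have
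$$\mathcal Tf_Q=\frac1{2\pi}\int_{-R}^R\hat G(\tau)\cos(\tau\sqrt L/N)g_Q\,d\tau,\qquad\|\hat G\|_1\lesssim R^{1/2}.$$
Since $a/b=R^{-\varepsilon}$, Lemma 1 gives, for every $K$,
$$\|\mathcal Tf_Q\|_{L^2(\Omega_Q^c)}\lesssim R^{-K}N^{(d+k)\theta}\|f_Q\|_p.$$
Now $N^{d+k}|2B|\lesssim R^{d+k}$. Taking $K$ large and using Hölder's inequality, we obtain
$$\sum_Q\|\mathcal Tf_Q\|_{L^p(2B\setminus\Omega_Q)}\lesssim\|f\|_p.\tag{5.2}$$

*The main term.* With $\mathcal V$ as in Proposition 4,
$$|2B\cap\Omega_Q|\lesssim b^n\min\{1,bt\}^k\le R^{d\varepsilon}\mathcal V.$$
For $b\le1/2$ this holds because $\omega$ ranges over a set of diameter $O(bt)$ on $\Omega_Q$. For $b>1/2$ it follows from $|2B|\lesssim t_0^k$.

Hölder's inequality, (5.1) and Proposition 4 now give
$$\|\mathcal Tf_Q\|_{L^p(2B\cap\Omega_Q)}\lesssim R^{s_p+d\varepsilon\theta}\|f_Q\|_p.$$
The sets $\Omega_Q$ have bounded overlap. Combining this with (5.2), we get $\|\mathcal Tf\|_{L^p(2B)}\lesssim R^{s_p+d\varepsilon\theta}\|f\|_p$. Sum over $M$ and rename $\varepsilon$. ∎

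To pass to $\mathcal G$ we use a transplantation lemma in the spirit of [KST] and [M].

**Lemma 6.** *For $F\in C_0([0,\infty))$,*
$$\|F(\sqrt{\mathcal G})\|_{p\to p}\le\sup_{r>0}\|F(r\sqrt L)\|_{p\to p}.$$

*Proof.* Use the chart $x=rX$, $\omega=\exp_{\omega_0}(r^2Y)$, where $|rX|<1/2$ and $|r^2Y|<1$. For $g\in L^2(\mathbb R^d)$, let $\mathcal U_rg$ equal $r^{-(d+k)/2}g(X,Y)$ in this chart and $0$ elsewhere. The maps $\mathcal U_r$ are uniformly bounded on $L^2$, and $\langle\mathcal U_rg,\mathcal U_rg'\rangle\to\langle g,g'\rangle$ as $r\to0$. For $g\in C_c^\infty$, the formula $L=A+V\Lambda^2$ gives $\|r^2L\,\mathcal U_rg-\mathcal U_r\mathcal Gg\|_2\to0$.

Consider the functions $\varphi\in C_0([0,\infty))$ such that
$$\|\varphi(r^2L)\mathcal U_rg-\mathcal U_r\varphi(\mathcal G)g\|_2\to0\qquad\text{for all }g\in L^2.$$
They form a closed algebra. It contains $(1+\cdot)^{-1}$, because $(1+\mathcal G)C_c^\infty$ is dense by essential self-adjointness of $\mathcal G$. By the Stone–Weierstrass theorem it is all of $C_0$.

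Thus $\langle F(r\sqrt L)\mathcal U_rg,\mathcal U_rg'\rangle\to\langle F(\sqrt{\mathcal G})g,g'\rangle$. For test functions, $\|\mathcal U_rg\|_p\|\mathcal U_rg'\|_q\to\|g\|_p\|g'\|_q$. The lemma follows. ∎

Let $H$ be even and supported in $\{1/2\le|\lambda|\le2\}$. Write $H=\sum_{R=1,2,4,\dots}H^R$, where $\widehat{H^1}=\beta_0(2\,\cdot)\hat H$ and $\widehat{H^R}=\beta(2\,\cdot/R)\hat H$ for $R\ge2$.

**Corollary 7.** *Let $\mathcal L\in\{L,\mathcal G\}$, $1\le p\le p_*$ and $s>s_p$. For some $\varepsilon>0$, uniformly in $N>0$ and $R$,*
$$\|H^R(\sqrt{\mathcal L}/N)\|_{p\to p}\lesssim R^{-\varepsilon}\|H\|_{L^2_s},\qquad\|H(\sqrt{\mathcal L}/N)\|_{p\to p}\lesssim\|H\|_{L^2_s}.$$

*Proof.* The second bound follows from the first by summation. By Lemma 6 it suffices to treat $L$.

By finite speed and doubling, the norm of $H^R(\sqrt L/N)$ is controlled by $\sup_B\|\mathbf 1_{2B}H^R(\sqrt L/N)\mathbf 1_B\|_{p\to p}$, the supremum being over balls of radius $R/N$. Since $\|H^R\|_2\lesssim R^{-s}\|H\|_{L^2_s}$, Proposition 5 handles $\chi H^R$.

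The supports of $1-\chi$ and $H$ are separated. So every Schwartz seminorm of $(1-\chi)H^R$ is $O(R^{-K}\|H\|_2)$, and (2.6) handles this term. ∎

## 6. Proof of Theorem A

**Parts 1 and 3.** On $[0,\infty)$,
$$F=F(0)\beta_0+\sum_{l\ge0}H_l(2^l\cdot),\qquad H_l=\beta\cdot\big(F(2^{-l}\cdot)-F(0)\big).$$
The first term is handled by (2.5). For the others, write
$$F(2^{-l}\lambda)-F(0)=\frac1{2\pi}\int\hat F(\tau)\big(e^{i2^{-l}\tau\lambda}-1\big)\,d\tau.$$
Let $0<\varepsilon<\min\{1,s-1/2\}$. The range $|\tau|\le2^l$ contributes
$$O\Big(2^{-l\varepsilon}\int|\tau|^\varepsilon|\hat F(\tau)|\,d\tau\Big)=O\big(2^{-l\varepsilon}\|F\|_{L^2_s}\big)$$
to $\|H_l\|_{L^2_s}$. The range $|\tau|>2^l$ contributes $O(2^{l(1/2-s)}\|F\|_{L^2_s})$, by Plancherel and Cauchy–Schwarz.

Apply Corollary 7 to the even extensions of $H_l|_{(0,\infty)}$ and sum in $l$. This proves part 1. Part 3 follows because $(1-\lambda^2)_+^\delta\in L^2_s$ for $s<\delta+1/2$.

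**Part 2.** We use a Calderón–Zygmund argument of the kind developed in [DM, COSY]. Normalise the right-hand side to be $1$. Up to constants it does not depend on $\eta$, and it dominates $\sup_{[0,\infty)}|F|$. The projection onto $\ker\mathcal L$ is bounded on $L^p$, so we may assume $F(0)=0$.

Choose an even Schwartz function $\Phi$ with $\operatorname{supp}\hat\Phi\subset[-1,1]$, with $\Phi(0)=1$, and with no zeros in $[-2,2]$. Put $\psi(\lambda)=\lambda^2\Phi(\lambda)$ and $H_N=\beta F(N|\cdot|)/\psi$. Then $\|H_N\|_{L^2_s}\lesssim1$ and, strongly on $L^2$,
$$F(\sqrt{\mathcal L})=\sum_{N\in2^{\mathbb Z}}(\psi H_N)(\sqrt{\mathcal L}/N).$$
We also have
$$\Big\|\sum_N\psi(\sqrt{\mathcal L}/N)v_N\Big\|_p\lesssim\Big(\sum_N\|v_N\|_p^p\Big)^{1/p}.\tag{6.1}$$
This follows from (2.5) for $p=1$, from the spectral theorem for $p=2$, and by interpolation in between.

Let $f\in L^p\cap L^2$ and $\alpha>0$. Let $O$ be the set where the uncentred maximal function of $|f|^p$ exceeds $\alpha^p$. Then $|O|\lesssim\alpha^{-p}\|f\|_p^p$, so we may assume that $O$ is not the whole space. A Whitney covering of $O$ gives $f=g+\sum_ib_i$ with the following properties.

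* The summands are restrictions of $f$ to disjoint sets, and $|g|\le\alpha$.
* Each $b_i$ is supported in a ball $B_i$ of radius $r_i\in2^{\mathbb Z}$, and $\|b_i\|_p^p\lesssim\alpha^p|B_i|$.
* For a fixed $c>0$ the balls $cB_i$ are disjoint, and $\sum|B_i|\lesssim\alpha^{-p}\|f\|_p^p$.

By (2.5) and finite speed, $|\Phi(r_i\sqrt{\mathcal L})b_i|\lesssim\alpha\mathbf 1_{2B_i}$. Duality and the maximal theorem give $\|\sum\mathbf 1_{2B_i}\|_2^2\lesssim\sum|B_i|$. Thus
$$\Big\|g+\sum_i\Phi(r_i\sqrt{\mathcal L})b_i\Big\|_2^2\lesssim\alpha^{2-p}\|f\|_p^p.$$
This part of $f$ is handled by $L^2$ boundedness and Chebyshev's inequality.

It remains to show that
$$h=\sum_iF(\sqrt{\mathcal L})\big(1-\Phi(r_i\sqrt{\mathcal L})\big)b_i$$
has $L^p$ norm $O(\|f\|_p)$ outside $\bigcup4B_i$. By $L^2$ convergence we may assume that the sum is finite. Put $b^{(r)}=\sum_{r_i=r}b_i$, and for $l\in\mathbb Z$ define
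$$S_{N,l}=\big(1-\Phi(2^l\cdot)\big)\sum_{R>2^l}H_N^R.$$
A term with $R\le2^l=Nr_i$ moves the support of $b_i$ by at most $1/N+R/N+r_i\le3r_i$. So, outside $\bigcup4B_i$,
$$h=\sum_{l\in\mathbb Z}\sum_N\psi(\sqrt{\mathcal L}/N)\,S_{N,l}(\sqrt{\mathcal L}/N)\,b^{(2^l/N)}.$$

Corollary 7 and (2.5) give $\|S_{N,l}(\sqrt{\mathcal L}/N)\|_{p\to p}\lesssim2^{-\varepsilon|l|}$ for some $\varepsilon>0$. For $l<0$ this uses that $S_{N,l}=(1-\Phi(2^l\cdot))H_N$ has $L^2_s$ norm $O(2^l)$. By (6.1), the double sum has $L^p$ norm $O(\|f\|_p)$. This proves the weak type bound.

If $p>1$, apply that bound to a slightly smaller exponent and interpolate with $L^2$. ∎

## 7. Proof of Theorem B

The obstruction is a Knapp-type example of length $h^{1/3}$ crossing the singular set. Lee and Ryu [LR] found a comparable failure of the Euclidean index for the Hermite operator.

By Lemma 6, we may assume that the means $(1-t\mathcal G)_+^\delta$ are uniformly bounded on $L^p$. In this section $z=(x,y)\in\mathbb R^n\times\mathbb R^k$.

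Let $\phi\in C_c^\infty(\mathbb R)$ and $\zeta\in C_c^\infty(\mathbb R^k)$ have small supports around $1$ and $0$ respectively, with $\phi(1)=\zeta(0)=1$. For $0<h<1$ set
$$T_h=\zeta(hD_y)\,g\Big(\frac{1-h^2\mathcal G}{h}\Big),\qquad g(v)=\int\phi(\tau)e^{i\tau v/2}\,d\tau.$$

**Upper bound.** The Fourier transform of $v_+^\delta$ is smooth and nonzero away from the origin. Hence $g(v)=\int g_\delta(w)(v-w)_+^\delta\,dw$ for a Schwartz function $g_\delta$. It follows that
$$\|T_h\|_{p\to p}\lesssim h^{-\delta}\int|g_\delta(w)|\,\|(1-hw-h^2\mathcal G)_+^\delta\|_{p\to p}\,dw\lesssim h^{-\delta}.\tag{7.1}$$

**The kernel.** Take the Fourier transform in $y$ and apply Mehler's formula. The kernel of $T_h$ is
$$c\,h^{-k-n/2}\iint e^{i\Psi/h}\,\phi(\tau)\zeta(\xi)\Big(\frac{|\xi|}{\sin\tau|\xi|}\Big)^{n/2}d\tau\,d\xi,\qquad c\neq0,$$
where
$$\Psi=\frac\tau2+\xi\cdot(y-y')+\frac{|\xi|}{2\sin\tau|\xi|}\Big((|x|^2+|x'|^2)\cos\tau|\xi|-2x\cdot x'\Big).$$
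The phase and amplitude are smooth at $\xi=0$, and
$$\Psi=\frac\tau2+\frac{|x-x'|^2}{2\tau}+\xi\cdot(y-y')-\frac{\tau|\xi|^2}6\big(|x|^2+x\cdot x'+|x'|^2\big)+O(|\xi|^4).$$

Let $z_0=(e_1,0)$. For $(z,z')=(z_0,0)$, the point $(\tau,\xi)=(1,0)$ is a critical point with Hessian $\operatorname{diag}(1,-\frac13I_k)$. If the supports of $\phi$ and $\zeta$ are small enough, stationary phase gives, on a fixed neighbourhood of $(z_0,0)$,
$$\mathcal K_{T_h}(z,z')=h^{-(d-1)/2}\big(e^{iS(z,z')/h}\mathfrak a(z,z')+O(h)\big).\tag{7.2}$$
Here $S$ is the critical value of $\Psi$, and $\mathfrak a$ is smooth and nonvanishing.

Direct differentiation gives $2\partial_\tau\Psi=1-|\nabla_{x'}\Psi|^2-|x'|^2|\xi|^2$. At the critical point this yields
$$|\nabla_{x'}S|^2=1+O(|x'|^2).\tag{7.3}$$
At $z'=0$, the vector $\nabla_{x'}S$ is a negative multiple of $x$. It therefore equals $-e$, where $e=x/|x|$. Differentiating (7.3) shows that $(\nabla_{x'}^2S)e=0$ at $z'=0$. By Taylor's formula,
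$$S(z,z')=S(z,0)-e\cdot x'+O\big(|x'-(e\cdot x')e|^2+|x'|^3+|y'|\big).\tag{7.4}$$

**Test functions.** Let $c_0>0$ be small. First take $f=\mathbf 1_{\{|z'|\le c_0h\}}$. By (7.2), $|T_hf|\gtrsim h^{-(d-1)/2}h^d$ on a fixed neighbourhood of $z_0$. Hence
$$\|T_h\|_{p\to p}\gtrsim h^{1/2-d\theta}.\tag{7.5}$$

Next write $x'=(x_1',x_\perp')$, and define
$$E=\{|x_1'|\le c_0h^{1/3},\ |x_\perp'|\le c_0h^{2/3},\ |y'|\le c_0h\},$$
$$E'=\{|z-z_0|\le c_0,\ |e-e_1|\le h^{1/3}\}.$$
Then $|E|\simeq h^{k+(2n-1)/3}$ and $|E'|\simeq h^{(n-1)/3}$.

For $z\in E'$ we have $e\cdot e_1=1+O(h^{2/3})$. So (7.4) gives
$$S(z,z')=S(z,0)-x_1'+O(c_0h)\qquad\text{on }E'\times E.$$
Take $f=e^{ix_1'/h}\mathbf 1_E$. By (7.2), $|T_hf|\gtrsim h^{-(d-1)/2}|E|$ on $E'$ for small $h$. Hence
$$\|T_h\|_{p\to p}\gtrsim h^{-(d-1)/2}|E|^{1/2-\theta}|E'|^{1/2+\theta}\simeq h^{1/6-(k+n/3)\theta}.\tag{7.6}$$
Comparing (7.5) and (7.6) with (7.1) as $h\to0$ gives $\delta\ge s_p-1/2$.

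**Sharpness of Theorem A.** Part 3 is now seen to be sharp. Suppose $p\le p_*$ and that part 1 or part 2 holds for some $s<s_p$. Choose $\delta>0$ with $s-\frac12<\delta<s_p-\frac12$. The Bochner–Riesz means of order $\delta$ are then uniformly of weak type $(p,p)$. By interpolation they are uniformly bounded on $L^r$ for $p<r<2$. For $r$ close to $p$, this contradicts $\delta\ge s_r-\frac12$. ∎

## References

[CCM1] V. Casarino, P. Ciatti, A. Martini, *From refined estimates for spherical harmonics to a sharp multiplier theorem on the Grushin sphere*, Adv. Math. 350 (2019), 816–859.

[CCM2] V. Casarino, P. Ciatti, A. Martini, *Weighted spectral cluster bounds and a sharp multiplier theorem for ultraspherical Grushin operators*, Int. Math. Res. Not. 2022, no. 12, 9209–9274; arXiv:2009.02916.

[CO] P. Chen, E. M. Ouhabaz, *Weighted restriction type estimates for Grushin operators and application to spectral multipliers and Bochner–Riesz summability*, Math. Z. 282 (2016); arXiv:1406.4025.

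[COSY] P. Chen, E. M. Ouhabaz, A. Sikora, L. Yan, *Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner–Riesz means*, J. Anal. Math. 129 (2016).

[DM] X. T. Duong, A. McIntosh, *Singular integral operators with non-smooth kernels on irregular domains*, Rev. Mat. Iberoam. 15 (1999).

[F] C. Fefferman, *A note on spherical summation multipliers*, Israel J. Math. 15 (1973).

[KST] C. Kenig, R. Stanton, P. Tomas, *Divergence of eigenfunction expansions*, J. Funct. Anal. 46 (1982).

[KT] H. Koch, D. Tataru, *$L^p$ eigenfunction bounds for the Hermite operator*, Duke Math. J. 128 (2005); arXiv:math/0402261.

[LR] S. Lee, J. Ryu, *Bochner–Riesz means for the Hermite and special Hermite expansions*, Adv. Math. 400 (2022); arXiv:2104.09826.

[M] A. Martini, *Joint functional calculi and a sharp multiplier theorem for the Kohn Laplacian on spheres*, Math. Z. 286 (2017).

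[MM] A. Martini, D. Müller, *A sharp multiplier theorem for Grushin operators in arbitrary dimensions*, Rev. Mat. Iberoam. 30 (2014), 1265–1280.

[MMN] A. Martini, D. Müller, S. Nicolussi Golo, *Spectral multipliers and wave equation for sub-Laplacians: lower regularity bounds of Euclidean type*, J. Eur. Math. Soc. 25 (2023).

[MS] A. Martini, A. Sikora, *Weighted Plancherel estimates and sharp spectral multipliers for the Grushin operators*, Math. Res. Lett. 19 (2012), 1075–1088.

[Me] R. Melrose, *Propagation for the wave group of a positive subelliptic second-order differential operator*, in Hyperbolic Equations and Related Topics, Academic Press, 1986.

[N] L. Niedorf, *A $p$-specific spectral multiplier theorem with sharp regularity bound for Grushin operators*, Math. Z. 301 (2022); arXiv:2110.10058.

[RS] D. W. Robinson, A. Sikora, *Analysis of degenerate elliptic operators of Grušin type*, Math. Z. 260 (2008).

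[So] C. D. Sogge, *Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds*, J. Funct. Anal. 77 (1988).
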